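# Chains of cubes and chains of balls: a short proof of Glücksam's theorem on frequently oscillating subharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glücksam determined the minimal growth of a subharmonic function on $\mathbb R^d$ that oscillates between 0 and 1 in all but a prescribed number of unit cubes. We give short proofs of both halves of the theorem. The lower bound follows by averaging one telescoping sum. The extremal function is a maximum of translates and dilates of one radial bump.

## 1. The theorem

Let $d\ge2$. We write $|x|$ for the Euclidean norm, $\|x\|$ for the maximum norm, $|E|$ for volume, and $\ell(J)$ for the side of a cube. The $(d-1)$-dimensional Hausdorff content is
$$\lambda(E)=\inf\Big\{\sum_i(\operatorname{diam}U_i)^{d-1}:E\subset\bigcup_iU_i\Big\}.$$

Fix $\varepsilon>0$, and let $u$ be subharmonic on $\mathbb R^d$. A *basic cube* $I=z+[0,1)^d$, $z\in\mathbb Z^d$, is *good* if
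$$\sup_I u\ge1\qquad\text{and}\qquad\lambda(I\cap\{u\le0\})\ge\varepsilon .$$
Otherwise it is *rogue*. As in [G1], $f$ always denotes a positive non-decreasing function with $f(t)\le t^d$; we take its domain to be $[1,\infty)$. Put $Q_N=[-N,N)^d$. The function $u$ is *$f$-oscillating* if
$$\limsup_{N\to\infty}\frac{\#\{\text{rogue cubes in }Q_N\}}{f(2N)}<1 .$$
Finally, let
$$M_u(R)=\sup_{B(0,R)}u,\qquad \psi(a)=\frac{\log^{d/(d-1)}(2+a)}{1+a^{1/(d-1)}},\qquad \Phi(R)=R\,\psi\Big(\frac{f(R)}R\Big).$$

**Theorem.**

**(A)** *Suppose that $f(t)\le c_0t^d$ for all large $t$, where $c_0<1$. Then every $f$-oscillating subharmonic function satisfies*
$$\liminf_{R\to\infty}\frac{\log M_u(R)}{\Phi(R)}>0 .$$

**(B)** *Let $\varepsilon<1$, and let $f$ be regularly varying of index $\alpha\in[0,d]$. If $\alpha=d$, assume that $f(t)/t^d$ is non-increasing. Then some $f$-oscillating subharmonic function satisfies*
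$$\limsup_{R\to\infty}\frac{\log M_u(R)}{\Phi(R)}<\infty .$$

In [G1], $\varepsilon$ is an unspecified dimensional constant, and the example verifies the content condition by vanishing on half the volume of a cube. Our example vanishes on any prescribed fraction $\varepsilon<1$ of the volume, so the normalisation of $\lambda$ is immaterial.

### Previous results

For $d=2$ and $f(t)$ proportional to $t^2$, Buhovsky, Glücksam, Logunov and Sodin [BGLS] bounded $\log M_u(R)$ below by a multiple of $(\log R/\log\log R)^2$. They also gave examples with $\log M_u(R)=O(\log^{p}R)$ for each $p>2$. The sharp theorem above, with $c_0$ a small dimensional constant, is due to Glücksam [G1].

The earlier proofs of (A) known to me all rest on the stopping-time argument of Jones and Makarov [JM]. It is adapted in [G1] and refined in [G2]. A second proof in [G1], suggested by Sodin, quotes the main lemma of [JM]. Part (B) is proved in [G1] by gluing harmonic functions along a tree of tubes in two nested inductions.

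### What is new

The contribution is the two proofs.

* **Part (A)** uses one Calderón–Zygmund partition, one telescoping sum and one integration. These replace the maximal theorem, the auxiliary step function, the selection and counting of concentric shells, and the Jensen and optimisation steps of [G1, G2]. The argument also allows every $c_0<1$.
* **Part (B)** uses a direct formula. Each nonzero lattice point gets its own subharmonic function, supported near a path to infinity, and we take the maximum. Paths may overlap freely, so there is no induction and nothing to match at branch points. Regular variation is used only through the inequalities (7) and (8).

Apart from the basic properties of subharmonic functions, we quote one result.

**Frostman's lemma** [Ma, Theorem 8.8]. *If $E\subset\mathbb R^d$ is a Borel set with $\lambda(E)>0$, there is a measure $\mu$ with compact support in $E$ such that $\mu(E)\ge c_d\lambda(E)$ and $\mu(B(x,r))\le r^{d-1}$ for all $x$ and $r$. Here $c_d>0$ depends only on $d$.*

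Several ideas have older sources. Following points along which $u$ increases goes back to Domar [Do]. The sum that we average is a truncated Marcinkiewicz integral; compare [JM, SS]. Lemma 1 is a standard potential estimate; compare [Bo]. Chains of bumps are used to build subharmonic exhaustions in [NR]. The dyadic tree and the approximate widths of its branches come from [G1], which was inspired by examples in [JM].

### A change of variable

The notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Both proofs use the increasing bijection
$$h(s)=s^{d-1}\log(1+s)$$
of $(0,\infty)$. It has the property that
$$h(s)\asymp a\quad\Longrightarrow\quad\frac{\log(1+s)}s\asymp\psi(a).\tag{1}$$
Indeed, $\psi$ changes by a bounded factor when its argument does, so we may assume $a=h(s)$. For $s\le1$, both sides are comparable to 1. For $s\ge1$, we have $\log(2+a)\asymp\log(1+s)$ and $1+a^{1/(d-1)}\asymp s\log^{1/(d-1)}(1+s)$.

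## 2. Proof of (A)

Replacing $u$ by $u^+$, we assume $u\ge0$. Constants in this section depend only on $d,\varepsilon,c_0$. Put $\sigma=2^{-d-1}(1-c_0)$. Call a cube $J$ made of basic cubes *rich* if it contains at least $\sigma|J|$ good cubes, and *poor* otherwise.

**Lemma 1.** *There is a constant $q>1$ with the following property. If $J$ is rich and $B$ is the concentric closed ball of radius $3\operatorname{diam}J$, then $\max_Bu\ge q\sup_Ju$.*

*Proof.* Write $\ell=\ell(J)$ and $D=\operatorname{diam}J$. Apply Frostman's lemma to $I\cap\{u=0\}$ for each good $I\subset J$. Each resulting measure has mass $\asymp1$. Their sum $\mu$ therefore satisfies
$$\mu(J)\gtrsim\ell^d,\qquad \mu(B(x,r))\lesssim r^{d-1}+r^d,\qquad u=0\text{ on }\operatorname{supp}\mu .$$
Let $\kappa(t)=\int_t^{2D}r^{1-d}\,dr$ and $P(x)=\int\kappa(|x-y|)\,d\mu(y)$. Then $P$ is harmonic off $\operatorname{supp}\mu$ and negative near $\partial B$. For some constants $0<c<C$,
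$$P(x)\le\int_0^{2D}\frac{\mu(B(x,r))}{r^{d-1}}\,dr\le C\ell^2\ \text{ everywhere},\qquad P\ge\kappa(D)\mu(J)\ge c\ell^2\ \text{ on }J.$$

Put $M=\max_Bu$. The function $u+MP/(C\ell^2)$ is subharmonic in $\operatorname{int}B\setminus\operatorname{supp}\mu$. As $u$ is upper semicontinuous, its upper limit at every boundary point is at most $M$. The maximum principle now gives $u\le(1-c/C)M$ on $J$. ∎

**The partition.** Let $R$ be large. Choose a power of two $N$ with $20\sqrt d\,N\le R<40\sqrt d\,N$, and put $Q=Q_{2N}$. The cube $Q$ contains at most $f(4N)\le f(R)$ rogue cubes. Its middle part $Q_N$ contains at least $(1-c_0)(2N)^d=2\sigma|Q|$ good cubes. In particular, $Q$ is rich.

Subdivide $Q$ dyadically, stopping at any cube that is poor or basic. This gives a finite partition $\mathcal P$ of $Q$ into cubes with rich parents. Let $\mathcal P_0$ consist of its poor members. Let $X$ be the union of the good cubes in $Q_N$ that lie in no member of $\mathcal P_0$.

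More than half the basic cubes in a poor cube are rogue, and the members of $\mathcal P_0$ together contain at most $\sigma|Q|$ good cubes. Hence
$$\sum_{J\in\mathcal P_0}|J|\le2f(R),\qquad |X|\ge\sigma|Q|.\tag{2}$$

Put $L=7\sqrt d$. For each $J\in\mathcal P$, Lemma 1 applied to its parent gives a point $y_J$ with
$$u(y_J)\ge q\sup_Ju,\qquad |y_J-y|\le L\ell(J)\quad\text{for all }y\in J.\tag{3}$$
Note that $|y_J|\le16\sqrt d\,N<R$.

**The chain.** Start at any point $x_0=x\in X$. As long as $x_i\in Q$, let $J_i$ be the member of $\mathcal P$ containing $x_i$, and set $x_{i+1}=y_{J_i}$.

We have $\sup_{J_0}u\ge1$, and by (3) each step multiplies $\sup_{J_i}u$ by at least $q$. So the cubes $J_i$ are distinct, the chain reaches a point $x_n\notin Q$, and
$$q^n\le u(x_n)\le M_u(R).\tag{4}$$

Let $T\ge1$, and let $\operatorname{dist}$ denote distance in the maximum norm. Since $\|x_n-x\|\ge N$, telescoping and (3) give
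$$\log\Big(1+\frac NT\Big)\le\sum_{i<n}\log\frac{T+\|x_{i+1}-x\|}{T+\|x_i-x\|}\le\sum_{i<n}\log\Big(1+\frac{L\ell(J_i)}{T+\operatorname{dist}(x,J_i)}\Big).$$
A term on the right is at most $L/T$ if $\ell(J_i)=1$ or $\operatorname{dist}(x,J_i)\ge T\ell(J_i)$. The other terms come from distinct members of $\mathcal P_0$. Therefore
$$\log\Big(1+\frac NT\Big)\le\frac{Ln}T+\sum_{J\in\mathcal P_0}G_J(x),\tag{5}$$
where
$$G_J(x)=\log\Big(1+\frac{L\ell(J)}{\operatorname{dist}(x,J)}\Big)\,\mathbf 1_{\{\operatorname{dist}(x,J)<T\ell(J)\}} .$$

**The average.** Each $J\in\mathcal P_0$ is disjoint from $X$, and the set $\{x:\operatorname{dist}(x,J)\le t\ell(J)\}$ has volume $(1+2t)^d|J|$. Thus
$$\int_XG_J\le|J|\int_0^T\log\Big(1+\frac Lt\Big)\,2d(1+2t)^{d-1}\,dt\lesssim|J|\,T^{d-1}.$$
Bound $n$ by (4), average (5) over $x\in X$, and use (2). We obtain
$$\log\Big(1+\frac NT\Big)\le C_1\frac{\log M_u(R)}T+C_1\frac{f(R)\,T^{d-1}}{N^d}\qquad\text{for every }T\ge1.\tag{6}$$

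Define $s$ by $h(s)=2C_1f(R)/N$. Since $f(R)/N\lesssim N^{d-1}=o(h(N))$, we have $s\le N$ for large $R$. We may therefore take $T=N/s$. The last term of (6) then equals $\frac12\log(1+s)$, which is half the left side. By (1),
$$\log M_u(R)\ge\frac N{2C_1}\cdot\frac{\log(1+s)}s\asymp\Phi(R).$$
This proves (A). ∎

## 3. Proof of (B)

In Section 2, each step of a chain forced $u$ to grow by a constant factor. Conversely, a constant factor per step is enough to build a subharmonic function. Put $K=8^d$ and
$$\phi(x)=\min\{K,(|x|^{-d}-1)^+\},\qquad\phi(0)=K.$$

**Lemma 2.** *Let $B(y_n,r_n)$, $n\ge0$, be a locally finite sequence of balls with $|y_{n+1}-y_n|\le r_{n+1}/4$ and $r_n\le2r_{n+1}$. Then*
$$v=\max_{n\ge0}\phi_n,\qquad\text{where}\quad\phi_n(x)=K^n\phi\Big(\frac{x-y_n}{r_n}\Big),$$
*is continuous and subharmonic on $\mathbb R^d$. It vanishes outside the balls, and $v(y_0)\ge1$.*

*Proof.* Only subharmonicity needs checking. Fix $x$ and choose $n$ with $v(x)=\phi_n(x)$. If $|x-y_n|<r_n/8$, then $|x-y_{n+1}|<r_{n+1}/2$. This would give
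$$\phi_{n+1}(x)\ge(2^d-1)K^{n+1}>K^{n+1}\ge\phi_n(x),$$
contrary to the choice of $n$. So $|x-y_n|\ge r_n/8$, and the truncation at $K$ is inactive near $x$. Since $\Delta|y|^{-d}=2d|y|^{-d-2}>0$, the function $\phi_n$ is subharmonic near $x$. As $v\ge\phi_n$ with equality at $x$, the function $v$ satisfies the sub-mean inequality on all small spheres about $x$. ∎

**The parameters.** Constants in this section depend only on $d,\varepsilon,f$. The hypotheses of (B) are used only through
$$f(t)/t^d\lesssim f(r)/r^d\qquad(1\le r\le t)\tag{7}$$
and
$$\text{either}\quad f(t)\lesssim t,\qquad\text{or}\quad\sum_{k=0}^mf(2^k)\lesssim f(2^m)\ \text{ for all }m.\tag{8}$$
For $\alpha=d$, (7) is assumed. The rest follows from monotonicity and $f(2t)/f(t)\to2^\alpha$. This limit gives (7) for $\alpha<d$, the first alternative in (8) for $\alpha=0$, and the second for $\alpha>0$.

Let $\delta\in(0,\frac12]$ be a number to be fixed later; until then, no constant depends on it. For $k\ge0$, define $s_k$ by
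$$h(s_k)=\delta\,2^{-k}f(2^k).$$
Note that $h(bs)\ge b^{d-1}h(s)$ for $b\ge1$. The bound $f(t)\le t^d$, the monotonicity of $f$, and (7) therefore give, respectively,
$$s_k\le2^k,\qquad s_k\le2s_{k+1},\qquad s_m\lesssim2^{m-k}s_k\quad(k\le m).\tag{9}$$

Let $\Gamma$ be the union of the lines through points of $\mathbb Z^d$ with directions in $\{-1,0,1\}^d\setminus\{0\}$. It is periodic, and only finitely many of these lines meet any bounded set. Since $\varepsilon<1$, we can fix $\eta=\eta(d,\varepsilon)\in(0,\frac14]$ such that the $\eta$-neighbourhood of $\Gamma$ occupies volume at most $1-\varepsilon$ in each basic cube.

**The paths.** For $z\in\mathbb Z^d\setminus\{0\}$ and $j\ge0$, obtain $z_j$ by rounding each coordinate of $z$ away from zero to a multiple of $2^j$. Explicitly, a coordinate $a$ becomes $\operatorname{sgn}(a)\,2^j\lceil2^{-j}|a|\rceil$. Then
$$z_0=z,\qquad\|z_j\|\ge2^j,\qquad z_{j+1}-z_j\in2^j\{-1,0,1\}^d .$$
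The polygonal path $z_0z_1z_2\dots$ lies in $\Gamma$, and $\|\cdot\|$ is non-decreasing along it.

Say that the edge $[z_j,z_{j+1}]$, which may be a single point, has *type* $(j,k)$ if $2^{k-1}<\|z_j\|\le2^k$. Then $j\le k$. From one edge to the next, $j$ increases by 1 and $k$ increases by 0 or 1. Because $z_j\in2^j\mathbb Z^d$, all the paths together have $\lesssim2^{(k-j)d}$ distinct edges of type $(j,k)$.

Give an edge of type $(j,k)$ the *width*
$$w=\max\{1,\,2^{j-k}s_k\},$$
and call its $\eta w$-neighbourhood its *tube*. By (9), $w\le2^j$, and $w$ is at most twice the width of the next edge. Since $\eta w\le2^{k-2}$,
$$\text{a tube of type }(j,k)\text{ lies in }\{\|x\|>2^{k-2}\}.\tag{10}$$

**The function.** Along each edge of the path from $z$, place balls of radius $\eta w$ with centres at most $\eta w/4$ apart, including both endpoints. This takes $\lesssim2^j/w$ balls. Listed in order along the path, the balls satisfy the hypotheses of Lemma 2. Let $v_z$ be the resulting function, and define
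$$u=\max_{z\in\mathbb Z^d\setminus\{0\}}v_z .$$
By (10), $v_z(x)=0$ when $\|x\|\le\|z\|/4$. The maximum is thus locally finite, and $u$ is continuous and subharmonic. It vanishes outside the tubes.

**Counting rogue cubes.** We have $u\ge1$ on $\mathbb Z^d\setminus\{0\}$. By continuity, $\sup_Iu\ge1$ for every basic cube $I$.

Call a tube *thick* if $w>1$. If $I$ meets no thick tube, then $|I\cap\{u=0\}|\ge\varepsilon$ by the choice of $\eta$. A set of diameter $r$ covers volume at most $r^{d-1}$ in $I$, so also $\lambda(I\cap\{u=0\})\ge\varepsilon$. Hence every rogue cube meets a thick tube.

A thick tube of type $(j,k)$ meets $\lesssim2^jw^{d-1}$ basic cubes, since $1<w\le2^j$. All the thick tubes of this type therefore meet
$$\lesssim2^{(k-j)d}\cdot2^j\,(2^{j-k}s_k)^{d-1}=2^ks_k^{d-1}$$
basic cubes. Thickness requires $0\le k-j<\log_2s_k$, which leaves $\lesssim\log(1+s_k)$ values of $j$. So the thick tubes with a given $k$ meet $\lesssim2^kh(s_k)=\delta f(2^k)$ basic cubes.

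Under the second alternative in (8), it follows from (10) and (7) that
$$\#\{\text{rogue cubes in }Q_N\}\lesssim\delta\sum_{2^k<4N}f(2^k)\lesssim\delta f(2N).$$
Under the first alternative, $h(s_k)\lesssim\delta$. For small $\delta$ we then have $s_k\le1$ for all $k$, and there are no thick tubes. In either case we can fix $\delta$ so small that $u$ is $f$-oscillating.

**Growth.** Given $R\ge1$, choose $m$ with $2R\le2^m<4R$, and put $T=2^m/s_m$. By (10), only tubes with $k\le m$ meet $B(0,R)$. On any path, the edges with $k\le m$ form an initial segment, with at most one edge for each $j\le m$. By (9), the number of balls on such an edge is
$$\lesssim2^j/w=\min\{2^j,\,2^k/s_k\}\lesssim\min\{2^j,T\}.$$
The bump with index $n$ on a path is at most $K^{n+1}$. Consequently,
$$\log M_u(R)\lesssim\sum_{j=0}^m\min\{2^j,T\}\le4\int_0^{2^m}\frac{T\,dt}{T+t}=4\cdot2^m\,\frac{\log(1+s_m)}{s_m}.$$
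Monotonicity and (7) give $h(s_m)\asymp f(R)/R$. By (1), the right side is comparable to $\Phi(R)$. This proves (B). ∎
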